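# Well-founded relations and W-types without extensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulson proved, in extensional type theory, that a relation supports well-founded recursion exactly when it is an inverse image of the subtree relation of a W-type. We prove a generalisation in intensional type theory with no axioms, and show that all his constructions of well-founded relations extend to this setting. For decidable orders on countable types, induction alone implies both recursion and the representation by trees. Neither decidability nor countability can be dropped. Finally, we answer Paulson's question whether induction entails recursion in his own theory: every derivation of the induction rule itself satisfies the recursion rule.

## 1. Introduction

Let ITT be intensional Martin-Löf type theory with Π, Σ, +, 0, 1, ℕ, lists, identity types, W-types and a hierarchy of universes. We assume no function extensionality, no uniqueness of identity proofs and no η-rules. We write ≡ for judgemental equality and = for the identity type. Existence means Σ.

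Fix a universe U, a type A : U and a relation R : A → A → U. Read R x a as "x is below a". A *step* for a family P over A is a term

  s : Π a. (Π x. R x a → P x) → P a.

The relation is *inductive* if every step, for every P, yields some f : Π a. P a. Paulson calls R *well-founded* if in addition

  f a = s a (λ x r. f x).  (Rec)

A W-type W(L,B) has elements sup(l,h), with l : L and h : B l → W(L,B). Its immediate subtree relation is

  w ≺ sup(l,h) := Σ b : B l. w = h b.

### Previously known results

**Paulson's theorem** [13, §14]. In extensional type theory, R is well-founded if and only if there are a W-type W and t : A → W with R x a ↔ t x ≺ t a.

Paulson also proved closure under the constructions listed in Theorem B below. He asked whether induction always entails recursion [13, §16.2].

With function extensionality, the accessibility predicate [1, 12] gives a solution of (Rec) for every inductive relation. Paulson's equivalence also has general categorical forms, in terms of well-founded and recursive coalgebras [2, 14]. These too are extensional.

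Without extensionality, the best general result I know solves (Rec) for *extensional steps* (see [4] and the Rocq library lemma `Fix_eq`). A step is extensional if s a h = s a h′ whenever h x r = h′ x r for all x and r. This does not yield Paulson's theorem, because his proof uses the step h ↦ sup(a,h), which stores the function h itself.

Hugunin [9] and Maietti and Sabelli [11] encode inductive types and families by W-types using η-rules in place of function extensionality. Such encodings attach a tree to each accessible element. They do not identify the subtrees of the tree of a with the trees of the predecessors of a, which is what Paulson's theorem requires.

### New results

Say that R admits **pointwise recursion** if, for every P and every step s, extensional or not, there is g : Π a x. R x a → P x such that the function f a := s a (g a) satisfies

  g a x r = f x for all a, x, r.  (PRec)

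Thus f a is obtained by running the step, and each recursive call returns the corresponding value of f.

A solution of (Rec) gives one of (PRec), by taking g a := λ x r. f x. Conversely, (PRec) gives (Rec) for extensional steps. Under function extensionality the two notions therefore coincide.

Call a map *monotone* if it preserves the given relations, and write R⁺ for the transitive closure. Let W_R be Paulson's W-type, with labels a : A and branching Σ x. R x a.

**Theorem A (characterisation).** In ITT the following are equivalent.

- (a) R admits pointwise recursion.
- (b) There is an injection t : A → W_R with R x a ↔ t x ≺ t a.
- (c) There is a monotone map from (A,R) to (W,≺), for some W-type W.
- (d) There is a monotone map from (A,R) to (W,≺⁺), for some W-type W.

Call such a relation **ranked**. Adding extensionality to Theorem A recovers Paulson's theorem.

**Theorem B (closure).** In ITT, the order < on ℕ and all subtree relations are ranked. Ranked relations are closed under subrelations, inverse images, transitive closure, disjoint sums, lexicographic Σ-types and lexicographic powers.

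Call A *countable* if there are i : A → ℕ and j : ℕ → A + 1 with j(i a) = inl a. Call R *decidable* if Π x a. R x a + ¬R x a.

**Theorem C (induction suffices).** ITT proves that every inductive, transitive, decidable relation on a countable type is ranked.

This covers every decidable system of ordinal notations on ℕ for which induction is available, however that induction was proved.

**Theorem D (sharpness).**

1. For no closed relation on a closed inhabited type does ITT derive that every step has a solution of (Rec).
2. There is a closed relation on the two-element type that ITT proves inductive and transitive, but does not prove ranked.
3. There is a closed relation that ITT proves inductive, transitive and decidable, but does not prove ranked.

By (1), the condition (PRec) in Theorem A cannot be replaced by (Rec), even for < on ℕ. By (2) and (3), Theorem C needs both decidability and countability. In particular, induction does not entail recursion in ITT.

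Paulson's question concerns the very term produced by a proof of induction. He verified (Rec) separately for each of his terms. The last theorem shows that this always succeeds.

**Theorem E (every derivation is a recursor).** Let A and R be closed, and let e be a derivation of the induction rule for R, schematic in the family P. Then f := e s satisfies (Rec) for every extensional step s. In extensional type theory this holds for every step.

## 2. Proof of Theorem A

We define R⁺ by finite chains, as in [13, §9]. It is the least transitive relation containing R.

**(a) ⇒ (b).** Take P a := W_R and

  s a h := sup(a, λ(x,r). h x r).

Let g be given by (a), and put t a := s a (g a). The root label of t a is a, so t is injective.

If r : R x a, the subtree of t a at (x,r) is g a x r, which equals t x. Hence t x ≺ t a.

Conversely, suppose t x ≺ t a. Then t x = g a y r = t y for some y and r : R y a. So x = y, and transporting r gives R x a.

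**(b) ⇒ (c) ⇒ (d).** These are immediate.

**(d) ⇒ (c).** It suffices to map (W,≺⁺) monotonically to some (W′,≺). By recursion on W = W(L,B), define

  Path(sup(l,h)) := Σ b : B l. (1 + Path(h b)).

Put W′ := W(W,Path), and define d : Π w. Path w → W′ by

  d (sup(l,h)) (b, inl ⋆) := sup(h b, d (h b)),

  d (sup(l,h)) (b, inr π) := d (h b) π.

Let c w := sup(w, d w). If w′ ≺ w, then

1. c w′ ≺ c w, and
2. u ≺ c w′ implies u ≺ c w.

To see this, write w as sup(l,h), with w′ = h b. The branch (b, inl ⋆) proves (1). For (2), transport gives π with u = d (h b) π, and we use the branch (b, inr π).

Induction on the length of a chain now shows that w′ ≺⁺ w implies c w′ ≺ c w.

**(c) ⇒ (a).** Let ρ x a r : t x ≺ t a witness monotonicity, and let s be any step. By recursion on W, define

  F : Π w a. (t a = w) → Π x. R x a → P x

as follows. Given q : t a = sup(l,h) and r : R x a, transport ρ x a r along q. The result has components b : B l and q′ : t x = h b. Set

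  F (sup(l,h)) a q x r := s x (F (h b) x q′).

Put g a := F (t a) a refl.

Fix x. Path induction on q′ : t x = w′, with w′ varying, gives

  F w′ x q′ = g x.

This is an identity between functions, obtained without extensionality. We may therefore apply s x to both sides. By cases on w, it follows that

  F w a q x r = s x (g x)

for all w, a, q, x, r. Taking w := t a and q := refl gives (PRec). ∎

The first implication uses only a family in U, while the last produces recursion for families of any size. So the universe levels allowed in (a), (c) and (d) do not matter.

## 3. Proof of Theorem B

Let V := W(U, λX. X), whose trees are sup(X,h) with X : U and h : X → V. A relation is ranked if and only if it has a monotone map to (V,≺⁺). One direction is condition (d). For the other, apply (a) to the step

  s a h := sup(Σ x. R x a, λ(x,r). h x r).

Call a monotone map to (V,≺⁺) a *rank*.

**Basic cases.** Subtree relations satisfy (c). A rank for R also serves for R⁺ and for any subrelation of R. Composition handles inverse images. For < on ℕ, take t 0 to be a leaf and t(n+1) := sup(1, λ_. t n).

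**Addition of trees.** Define

  u ⊕ sup(X,h) := sup(1 + X, [λ_. u, λx. u ⊕ h x]).

Cases on v show that u ≺ u ⊕ v, and that v′ ≺ v implies u ⊕ v′ ≺ u ⊕ v. So u ⊕ (−) also preserves ≺⁺.

**Disjoint sums.** Here all of A lies below all of B. Given ranks t_A and t_B, put u := sup(A,t_A). Send inl a to t_A a and inr b to u ⊕ t_B b. This is monotone on each summand, and t_A a ≺ u ≺ u ⊕ t_B b.

**Lexicographic Σ-types.** Let R be ranked, and let t_a : B a → V be a family of ranks for relations on the types B a. Apply pointwise recursion to

  s a h := sup(Σ x. R x a × B x, λ(x,r,y). h x r ⊕ t_x y),

obtaining g and f. Put T(a,y) := f a ⊕ t_a y. If r : R x a, then

  T(x,y′) = g a x r ⊕ t_x y′ ≺ f a ≺ T(a,y).

If instead x = a and the second component decreases, use path induction and monotonicity of f a ⊕ (−). So T is a rank.

**Lexicographic powers.** The type Pow(A) consists of the lists [x₁,…,xₙ] with R xᵢ₊₁ xᵢ for each i. Its relation ◁ is given by these clauses:

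- Nothing is below the empty list, and the empty list is below every nonempty list.
- x::m′ ◁ a::m if R x a, or if x = a and m′ ◁ m.

As in Gentzen's argument and [13, §12], we recurse at a higher type. We use pointwise recursion for R⁺, with P a := V → V. For h : Π x. R⁺ x a → V → V, define

  run h [] u := u,

  run h ((x,r)::k) u := run h k (h x r u),

  s a h := λu. sup(List(Σ x. R⁺ x a), λk. run h k u).

Obtain g and f, and define

  E [] u := u,  E (x::l) u := E l (f x u).

By (PRec) and induction on k, we have run (g a) k u = E l u for all u, where l lists the first components of k. Hence

  if every entry of l is R⁺-below a, then E l u ≺ f a u.  (∗)

In particular u ≺ f a u. So u ⪯ E l u for every l, where ⪯ means "≺⁺ or equal".

We claim that l′ ◁ l implies E l′ u ≺⁺ E l u for all u, whenever l′ is descending. Write l = a::m and use induction on l′.

- Suppose l′ is empty or has its head R-below a. Then all its entries are R⁺-below a. By (∗), E l′ u ≺ f a u ⪯ E m (f a u) ≡ E l u.
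- Otherwise l′ = a::m′ with m′ ◁ m. Apply the induction hypothesis at f a u.

So l ↦ E l u is a rank, for any fixed tree u. ∎

## 4. Proof of Theorem C

Induction supplies a tree for each element, but the trees for different elements need not fit together. We first record what it does supply. For w : W_R, define by recursion

  Bd(a, sup(l,h)) := Π x. R x a → Σ b. Bd(x, h b).

This says that the tree bounds the descents from a. It is a version of the usual encoding of accessibility.

**Lemma 1.** If R is inductive, then Π a. Σ w. Bd(a,w).

*Proof.* Use induction on a. Given pairs (w_{x,r}, γ_{x,r}) for all x and r : R x a, take the tree sup(a, λ(x,r). w_{x,r}) and the witness λ x r. ((x,r), γ_{x,r}). ∎

Now let R be inductive, transitive and decidable.

We may assume A = ℕ. Indeed, relate m to n when j m = inl x, j n = inl a and R x a. This relation is decidable and transitive. It is inductive: prove Π n. (j n = inl a) → P n by induction on a, and note that the remaining numbers have no predecessors. Finally, i is monotone, so a rank on ℕ gives one on A.

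Write x ⊏ a for R x a, and keep < for the numerical order. Induction shows that ⊏ is irreflexive.

We represent decidable subtypes by Boolean tests. Identity proofs between Booleans are provably unique, so elements of such a subtype are equal when their underlying data are equal.

Steps 3 and 4 below adapt a device from the proof theory of provably well-founded orderings, due to Takeuti, Harrington and Arai (see [3]).

**Step 1: chains are ranked by extension.** Let T be the type of finite lists σ = (x₁,…,x_k), with k ≥ 0 and xᵢ₊₁ ⊏ xᵢ for each i. Call these *chains*. In the extension relation, σx is below σ.

For each nonempty chain σ we define a tree w_σ and a proof of Bd(last σ, w_σ), by recursion on its length. For σ = (a), use Lemma 1. For σx, apply the proof attached to σ to x and to the proof of x ⊏ last σ returned by the decision procedure. This yields an immediate subtree w_{σx} of w_σ, together with a proof of Bd(x, w_{σx}).

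So the nonempty chains are ranked, by Theorem A(c). Placing the empty chain on top is a disjoint sum with a single point. Hence T is ranked.

**Step 2: the Kleene–Brouwer order is ranked.** Let ℕ^∞ be ℕ with a top element ∞. It is ranked by Theorem B. Define τ <_KB σ by appending ∞ to both lists and comparing them numerically at their first difference. This is a decidable strict linear order on T, and σx <_KB σ.

Write σ|i for the prefix of σ of length i. For σ = (x₁,…,x_k), put

  code σ := [(σ|0, x₁), (σ|1, x₂), …, (σ|(k−1), x_k), (σ, ∞)].

This list is descending in the lexicographic product T × ℕ^∞, where T carries the extension relation.

Suppose τ <_KB σ, and let π be their longest common prefix. Their codes agree in the first |π| entries. The next entries are (π,m) and (π,n) respectively, with m < n in ℕ^∞. So code τ ◁ code σ.

By Theorem B, K := (T, <_KB) is ranked.

**Step 3: choosing a chain for each number.** Consider the chains that end in a and are numerically increasing. They form a nonempty finite set, found by testing the sublists of (0,…,a). Let κ(a) be its <_KB-least member.

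The map κ is injective, since κ(a) ends in a. Moreover,

  x ⊏ a and a < x imply κ(x) <_KB κ(a).  (†)

Indeed, κ(a) extended by x is one of the candidates for κ(x), and it is <_KB κ(a).

**Step 4: a monotone map to Pow(K).** Define the finite set

  S(a) := { z ≤ a : z = a or z ⊏ a }.

Let H(a) list κ[S(a)] in descending order. We show that x ⊏ a implies H(x) ◁ H(a).

First, a ∈ S(a) ∖ S(x), by transitivity and irreflexivity.

Second, let z ∈ S(x) ∖ S(a). Then z ⊏ a by transitivity. Since z ∉ S(a), we must have a < z. So κ(z) <_KB κ(a) by (†).

Hence the symmetric difference of κ[S(x)] and κ[S(a)] is nonempty, and its greatest element m lies in κ[S(a)]. The lists H(x) and H(a) agree on the entries above m. After these, H(a) continues with m, while H(x) ends or continues with a smaller entry. So H(x) ◁ H(a).

Since Pow(K) is ranked by Theorem B, so is R. All case distinctions above are decidable and all searches are finite, so the argument is carried out in ITT. ∎

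## 5. Proof of Theorem D

This section reasons about ITT from outside. We use the standard normalisation theorem for intensional type theory (see [6, 8, 15]), in the following form.

**(NF)** In any context, consistent or not, each term has a unique normal form, and judgementally equal terms have the same normal form. A normal term of an inductive type is a constructor application or is *neutral*, meaning a variable followed by eliminations. Type formers are injective, and are distinct from one another and from neutral types.

Here the inductive types are 0, 1, +, Σ, ℕ, lists, identity types and W-types. In particular, (NF) implies that ITT is consistent.

**Lemma 2.** No context has an infinite sequence of terms mₙ : ℕ with mₙ ≡ succ mₙ₊₁ for all n.

*Proof.* The normal form of m₀ would begin with arbitrarily many successors. ∎

For closed A and R, let Γ be the context consisting of a variable P : A → U and a variable step s for P. The next lemma adapts the observation of [7] that consistent negative axioms preserve canonicity.

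**Lemma 3.** Let Θ = (n₁ : ¬ψ₁, …, n_k : ¬ψ_k), with each ψᵢ closed and k ≥ 0. Suppose there is no term of type 0 in Θ. If u = v is inhabited in the context Γ,Θ, then u ≡ v in that context.

*Proof.* Suppose Γ,Θ has a neutral normal term of an inductive type, and choose a smallest one. All its eliminations are applications, since the principal argument of any other eliminator would be a smaller such term.

Its head is not P or s, because applying those gives only terms whose type is a Π-type, U, or a neutral type P a. So the term has the form nᵢ z : 0. Substituting P := λ_. 1 and the constant step gives a term of type 0 in Θ, a contradiction.

Hence a proof of u = v normalises to refl, which forces u ≡ v. ∎

### Part (1)

Let a : A be closed. Suppose that in Γ there is an f satisfying (Rec). By Lemma 3,

  f a ≡ s a (λ x r. f x).

Pass to the context r₀ : R a a, and substitute

  P := λ_. ℕ,  s := λ a′ h. succ(h a r₀).

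This gives f a ≡ succ(f a), contradicting Lemma 2.

### Preparations for parts (2) and (3)

We use a flexible predicate, in the manner of Kripke [10]. For a program ε, let O k be the usual arithmetical type expressing that ε halts with output k. ITT proves O j → O k → j = k.

By the recursion theorem, choose ε to search for a closed ITT proof of ¬O k, for some numeral k, and to output k on finding the first one. If the search succeeded, ITT would also prove O k by computation, and so be inconsistent. Thus ITT proves ¬O k for no numeral k. Since ¬¬¬O k implies ¬O k, each hypothesis ¬¬O k is consistent.

Both our examples will provably satisfy

  R y x → R x a → 0.

Such a relation is vacuously transitive. It is also inductive: given a step s, take

  f a := s a (λ x r. s x (λ y r′. absurd)),

where "absurd" eliminates the contradiction obtained from r′ and r.

### Part (2)

Let A have the two elements b₀ and b₁, and define

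  R b₁ b₀ := ¬¬O 0,  R b₀ b₁ := ¬¬O 1,  R bᵢ bᵢ := 0.

Since O 0 and O 1 exclude each other, there are no two-step descents.

Suppose ITT proves R ranked. Theorem A gives terms g and f in Γ satisfying (PRec). Two separate applications of Lemma 3 give

  g b₀ b₁ r ≡ f b₁ in the context Γ, r : ¬¬O 0,

  g b₁ b₀ r′ ≡ f b₀ in the context Γ, r′ : ¬¬O 1.

By weakening, both equations hold when r and r′ are present together. Substitute P := λ_. ℕ and the step defined by

  s b₀ h := succ(h b₁ r),  s b₁ h := succ(h b₀ r′).

Since f a ≡ s a (g a), we obtain f b₀ ≡ succ(f b₁) and f b₁ ≡ succ(f b₀). This contradicts Lemma 2.

### Part (3)

Put

  p n := ¬¬(O n + O(n+1)),  A := Σ n : ℕ. p n,  R x a := pr₁ a < pr₁ x.

This relation is decidable. If n < m < k, then {n, n+1} and {k, k+1} are disjoint, so p n and p k are contradictory. Hence there are no two-step descents.

For each numeral n, the hypotheses p n and p(n+1) are jointly consistent, since both follow from ¬¬O(n+1).

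Suppose ITT proves R ranked, and take g and f in Γ as before. Fix a closed proof ℓ : Π n. n < n+1. For each numeral n, Lemma 3 gives

  g (n,u) (n+1,v) (ℓ n) ≡ f (n+1,v)

in the context Γ, u : p n, v : p(n+1).

Now pass to the single context ρ : Π n. p n, and write α n := (n, ρ n). In the n-th equation substitute u := ρ n and v := ρ(n+1). In all of them substitute

  P := λ_. ℕ,  s := λ a h. succ(h (α(pr₁ a + 1)) (ℓ(pr₁ a))).

We obtain f(α n) ≡ succ(f(α(n+1))) for every numeral n, contradicting Lemma 2. ∎

Lemma 3 also has a positive consequence.

**Corollary.** Suppose ITT proves the closed relation R ranked. Then its pointwise recursor satisfies g a x r ≡ f x judgementally, for all closed a, x, r and every step s for a family in U. The step may contain free variables.

*Proof.* Apply Lemma 3 with Θ empty, then substitute for P and s. ∎

So the normal form of such a recursive call depends neither on its caller nor on its termination proof.

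## 6. Proof of Theorem E

We first make "schematic" precise. Take the universes à la Tarski, with decoding El. Extend the theory by a new type P(a) for a : A, belonging to no universe. A *derivation of the induction rule* is a closed term

  e : Step(P) → Π a. P(a)

of the extended theory, where Step(P) is the type of steps. This corresponds to Paulson's assumption that "P(x) is a type for x ∈ A".

Any actual family Q : A → Uᵢ can be substituted for P. We write this substitution as [Q]. Fix Q and an extensional step s for Q. The following argument works both in ITT and with equality reflection.

**Some solution exists.** This part is the known argument. Instantiating e shows that R is inductive, so Lemma 1 gives pairs (w_a, γ_a). Define G : Π w a. Bd(a,w) → Q a by

  G (sup(l,h)) a γ := s a (λ x r. G (h b) x γ′),

where b and γ′ are the components of γ x r.

Induction on w, cases on w′ and extensionality of s give G w a γ = G w′ a δ for all γ and δ. Put f a := G w_a a γ_a. Every recursive call of G at x then equals f x, so f satisfies (Rec) by extensionality of s.

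**The term e computes this solution.** We use a logical predicate, in the style of parametricity [5], chosen to be trivial on universes. For each type X of the extended theory, define a predicate X• on X[Q]:

- P(a)•(z) := (z = f a).
- X•(z) := 1 if X is 0, 1, ℕ, an identity type, a universe, or El c.
- (Π x:X. Y)•(k) := Π x. X•(x) → Y•(k x).
- (Σ x:X. Y)•(x,y) := X•(x) × Y•(y).
- On sums and lists, the predicate is defined componentwise.
- W(L,B)•(sup(l,h)) := L•(l) × Π b. (B l)•(b) → W(L,B)•(h b).

Terms on the right are understood after the substitution [Q]. The recursive clauses use a universe large enough for the derivation at hand. The predicates commute with substitution, and they depend only on the original variables, never on proofs of other predicates.

*Claim 1. If X ≡ Y, then X•(z) ↔ Y•(z) for all z.*

Use induction on the derivation. The equivalence and congruence rules preserve the claim, using list or tree induction for lists and W-types. The remaining rules decode a universe code, as in El(π(a,b)) ≡ Π x : El a. El(b x). Here both predicates hold everywhere, since each clause above produces an everywhere true predicate from everywhere true ones.

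*Claim 2. If Δ ⊢ u : X, then X•(u[Q]) is provable from the assumptions Y•(y) for the variables y : Y of Δ.*

Again use induction on the derivation.

- Variables, abstractions, applications and constructors follow from the clauses.
- Codes have a universe as their type, so there is nothing to prove.
- Conversion is Claim 1.
- For an eliminator of 0, 1, +, Σ, ℕ, lists or W, with domain Z and motive C, prove Z•(z) → C(z)•(elim z) by the same eliminator. In each case, the clause for Z• and the inner induction hypotheses supply the assumptions needed for the corresponding premise.
- For identity elimination, use path induction to reduce to the premise at refl. This is legitimate because the predicate of the motive depends on no proofs of predicates.

Apply Claim 2 to e. The types A and R x a are decoded from U, so their predicates are trivial. We conclude that e[Q] s a = f a for all a, provided that

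  Π a h. (Π x r. h x r = f x) → s a h = f a.

This proviso holds by extensionality of s and (Rec) for f.

So e[Q] s agrees pointwise with f. One more use of the extensionality of s gives

  e[Q] s a = s a (λ x r. f x) = s a (λ x r. e[Q] s x).

In extensional type theory every step is extensional, which gives the final assertion. ∎

## 7. A remaining question

Theorem D shows that Theorem C needs decidability and countability. I do not know whether it needs transitivity, that is, whether ITT proves that every decidable inductive relation on ℕ is ranked.
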